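\documentclass{scrarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\Restau}{\operatorname{Res}_\tau}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\res}{res}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
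\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Pairing Anderson motives over arbitrary rings and beyond the abelian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}

\begin{abstract}
Gazda and Maurischat constructed a perfect pairing between the motive and the comotive of an Anderson module, assuming that the base ring is perfect and that the module is abelian. We remove both assumptions.

Over an imperfect ring the comotive of an abelian module is not finite projective. We show that it nevertheless determines a unique finite projective module, its \emph{core}, and that the core is in perfect duality with the motive, compatibly with every base change. For modules which are not abelian, the same holds with rational differentials as values, exactly when the virtual rank is locally constant; in particular it always holds over a field. As consequences, we extend the ``abelian equals $A$-finite'' theorem to all rings, determine the inseparability of the values of the pairing, and show that the motive of an abelian module is always projective over $R[\tau]$.
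\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Context}
Fix a smooth projective geometrically irreducible curve $C$ over $\F=\F_q$ and a closed point $\infty$ of $C$. Put $A=\mathcal O(C\setminus\{\infty\})$, $K=\Frac A$ and $\Omega=\Omega_{A/\F}$. A tensor product without subscript is taken over $\F$. Throughout, $R$ is a commutative $A$-algebra with structure map $\iota$, and $A_R=A\otimes R$.

Following Hartl \cite{Har}, an \emph{Anderson module of dimension $d$} over $R$ is a smooth affine $A$-module scheme $(E,\Phi)$ such that $\mathrm{Lie}(\Phi_a)-\iota(a)$ is nilpotent for all $a\in A$, and which \emph{splits} (becomes isomorphic to $\Ga^d$ as an $\F$-vector space scheme) over some faithfully flat $R$-algebra. Its \emph{motive} and its \emph{comotive} (or dual motive) are
\[
M=M(E)=\Hom_\F(E,\Ga),\qquad N=N(E)=\Hom_\F(\Ga,E).
\]
They are a left and a right module over $A\otimes R[\tau]$. One calls $E$ \emph{abelian}, respectively \emph{coabelian}, if $M$, respectively $N$, is finite projective of constant rank over $A_R$.

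Hartl and Juschka \cite[Theorem 2.5.13]{HJ} found a duality between $\tau^*M$ and $N$ over $\mathbb C_\infty$, and Maurischat \cite{Ma1} proved that abelian and coabelian are equivalent over perfect fields. Both results were extended by Gazda and Maurischat \cite[Theorem 1.2]{GM}: \emph{if $R$ is perfect and $E$ is abelian or coabelian, there is a natural perfect pairing}
\begin{equation}\label{eq:GM}
\Restau:\tau^*M\otimes_{A_R}N\longrightarrow\Omega\otimes R .
\end{equation}
Their construction uses perfectness to invert $\tau$, and abelianness to let $K_\infty$ act on a completion of $M$. In \cite[\S6.1]{GM} they ask whether ``abelian equals coabelian'' has a version over imperfect rings, and they conjecture a bound on the inseparability of the values of \eqref{eq:GM}.

Gazda \cite[\S2.3]{Gaz} has since freed one consequence of \eqref{eq:GM}, the Barsotti--Weil formula for $E(R)$, from both assumptions, for modules which split Zariski-locally. Maurischat \cite{Ma2} showed that, over fields of generic characteristic, the motive and the comotive of a non-abelian module have finite rank. To our knowledge the pairing itself has not been extended in either direction. We do this here, and show that the resulting hypotheses are necessary.

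\subsection{Main construction and results}
Call $f\in A_R$ \emph{primitive} if its image in $A_{k(\fp)}$ is nonzero for every prime $\fp$ of $R$, where $k(\fp)$ is the residue field. Let $\cK_R$ be the localization of $A_R$ at the primitive elements. For a field $k$ we have $\cK_k=\Frac(A_k)$. The \emph{virtual rank} of $E$ is the function
\[
r_E:\Spec R\longrightarrow\mathbb N,\qquad \fp\longmapsto\dim_{\cK_{k(\fp)}}\bigl(\cK_{k(\fp)}\otimes_{A_R}M\bigr).
\]

The symbol $B=B_R$ always stands for one of the two rings $A_R$ and $\cK_R$. The $q$-Frobenius of $R$ induces an endomorphism $b\mapsto b^{(1)}$ of $B$, and $B[\tau]$ is the skew polynomial ring with $\tau b=b^{(1)}\tau$. For a $B$-module $P$, we denote by $\tau^*P$ its pullback along this endomorphism and by $x\mapsto\tau^*x$ the canonical map $P\to\tau^*P$. We put
\[
\Omega_B=\Omega\otimes_AB,\quad P^*=\Hom_B(P,\Omega_B),\quad M_B=B\otimes_{A_R}M,\quad N_B=N\otimes_{A_R}B.
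\]

\begin{Definition}\label{def:core}
A \emph{pair} $(Q,V)$ is a finite projective $B$-module $Q$ with an injective linear map $V:Q\to\tau^*Q$. We let $\Ind(Q)$ be the cokernel of the map of right $B[\tau]$-modules
\begin{equation}\label{eq:partial}
\partial:Q\otimes_BB[\tau]\longrightarrow\tau^*Q\otimes_BB[\tau],\qquad x\otimes u\longmapsto\tau^*x\otimes\tau u-Vx\otimes u .
\end{equation}
A \emph{core} of a right $B[\tau]$-module $Y$ is a pair $(Q,V)$ with a $B$-linear map $\Xi:\tau^*Q\to Y$ which induces an isomorphism $\Ind(Q)\cong Y$.
\end{Definition}

Thus $Y$ is generated by $\tau^*Q$, subject only to the relations $\Xi(\tau^*x)\tau=\Xi(Vx)$. A core is unique up to unique isomorphism (Proposition \ref{prop:core}), so it is an invariant of $Y$ alone. The definition imitates Zink's presentation of the Cartier module of a display \cite{Zink}.

\begin{Theorem}\label{thm:main}
Let $E$ be an Anderson module over any $A$-algebra $R$. Assume one of the following:
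\begin{itemize}
\item[\textup{(A)}] $B=A_R$, and $E$ is abelian of rank $r$;
\item[\textup{(K)}] $B=\cK_R$, and $E$ has constant virtual rank $r$.
\end{itemize}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The module $N_B$ has a core $(Q(E),V,\Xi)$, and there is a natural perfect pairing
\[
M_B\otimes_BQ(E)\longrightarrow\Omega_B
\]
of finite projective modules of rank $r$, under which $V$ is the transpose of the linearized action $\tau_M:\tau^*M_B\to M_B$. The core and the pairing commute with every base change $R\to S$.
\item If $R$ is perfect, then $\Xi$ is bijective, so that Frobenius pullback gives a perfect pairing
\[
\Restau:\tau^*M_B\otimes_BN_B\longrightarrow\Omega_B.
\]
In case \textup{(A)} it is the pairing \eqref{eq:GM}. In both cases, if $A=\F[t]$ and $E=\Ga^d$, the matrix $t-\Phi_t$ is invertible over $B\ls{\tau^{-1}}$ and, for $m\in M$ and $n\in N$,
\begin{equation}\label{eq:resolvent}
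\Restau(\tau^*m\otimes n)=\coeff_0\bigl(\tau\, m\,(t-\Phi_t)^{-1}\,n\bigr)\,dt ,
\end{equation}
where $\coeff_0$ is the coefficient of $\tau^0$.
\item If $R$ is reduced, let $N^\circ\subset N_B$ consist of those $n$ for which $\Restau(\tau^*m\otimes n)$, computed over the perfection $R^\perf$, lies in $\Omega_B$ for all $m\in M$. Then $\Xi$ is an isomorphism onto $N^\circ$. Hence $N^\circ$ generates $N_B$ over $B[\tau]$, and $\Restau:\tau^*M_B\otimes_BN^\circ\to\Omega_B$ is perfect.
\end{enumerate}
\end{Theorem}

Case (K) covers every Anderson module over a field. The next statement answers the question of \cite[\S6.1]{GM} when $B=A_R$.

\begin{Theorem}[Abelian equals coabelian, over any ring]\label{thm:equiv}
For an Anderson module $E$ over any $A$-algebra $R$ and an integer $r\geq0$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M_B$ is finite projective of rank $r$;
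\item $M(E_{k(\fp)})_B$ is finite projective of rank $r$ over $B_{k(\fp)}$ for every prime $\fp$;
\item $N(E_S)_B$ has a core of rank $r$ over $B_S$ for every $R$-algebra $S$;
\item $N(E_{R^\perf})_B$ is finite projective of rank $r$ over $B_{R^\perf}$.
\end{enumerate}
\end{Theorem}

Neither the hypotheses of Theorem \ref{thm:main} nor the passage to the core can be avoided.

\begin{Theorem}\label{thm:sharp}
Let $E$ be an Anderson module of dimension $d>0$ over $R\neq0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose that, for some $B$-module $Y$, there is a pairing $\tau^*M_B\otimes_BY\to\Omega_B$ whose base change to each $B_{k(\fp)}$ has zero left kernel. Then $M_B$ is finite projective. So \textup{(A)}, respectively \textup{(K)}, holds on each member of a finite open partition of $\Spec R$.
\item Let $E$ be abelian. Then $E$ is coabelian if and only if $R$ is perfect, and $N$ has an $A_R$-submodule isomorphic to $(\tau^*M)^*$ if and only if $R$ is reduced.
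\item If $E$ is abelian over an imperfect field $k$, there is no $b$ such that $\Restau$ maps $\tau^*M\otimes_{A_k}N$ into $\Omega\otimes k^{1/q^b}$.
\end{enumerate}
\end{Theorem}

Section \ref{sec:rings} treats the rings $B[\tau]$ and cores. In Section \ref{sec:duality} we express $N$ as an $\Ext^1$ of $M$, with no hypothesis on $E$ or $R$. This step extends Gazda's Barsotti--Weil formula to arbitrary coefficient modules. Section \ref{sec:families} proves that finiteness of the motive can be tested on fibres, which is what makes case (K) work over a ring. The pairing is built in Section \ref{sec:pairing}. Section \ref{sec:applications} completes the proofs of Theorems \ref{thm:equiv} and \ref{thm:sharp}, discusses the conjecture of \cite{GM}, and shows that abelian modules split over every field, and Zariski-locally over every Dedekind ring. Two examples are computed in Section \ref{sec:computations}.

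\section{Noncommutative rings and cores}\label{sec:rings}
We fix $t\in A\setminus\F$ and put $\theta=\iota(t)$. Then $A$ is finite over $\F[t]$, and $t-\theta\in A_R$ is primitive.

\subsection{Relative rational functions}
The \emph{content} $c(f)$ of $f\in A_R$ is the ideal generated by its coordinates in an $\F$-basis of $A$. It is the smallest ideal $J\subset R$ with $f\in JA_R$, and $f$ is primitive if and only if $c(f)=R$.

\begin{Lemma}\label{lem:rings}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The map $A_R\to B_R$ is injective. The functor $R\mapsto B_R$ commutes with filtered colimits and finite products, and $B_{R/J}=B_R/JB_R$ for every ideal $J$.
\item The maximal ideals of $\cK_R$ are the $\fm\cK_R$ with $\fm$ maximal in $R$. If $R\to S$ is faithfully flat, so is $B_R\to B_S$.
\item We have $B[\tau]=B\otimes_{A_R}A_R[\tau]=A_R[\tau]\otimes_{A_R}B$.
\end{enumerate}
\end{Lemma}
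\begin{proof}
Only $B=\cK_R$ needs an argument. The rings $A_{R/\fp}$ are domains, so primitive elements form a multiplicative set. They are nonzerodivisors: we may assume $R$ noetherian, and then $R$ has a finite filtration with quotients of the form $R/\fp$. Compatibility with filtered colimits and finite products follows from the description by contents.

If $f_0,\dots,f_n\in U\otimes R$ with $U\subset A$ finite-dimensional, the sum $\sum_it^{ie}U$ is direct for $e\gg0$, as one sees from pole orders at $\infty$. Hence
\begin{equation}\label{eq:content}
c\Bigl(\sum_it^{ie}f_i\Bigr)=\sum_ic(f_i)\qquad(e\gg0).
\end{equation}
If $f$ is primitive modulo $J$, choose $x\in J$ with $c(f)+xR=R$. Then $f+t^ex$ is primitive for $e\gg0$. So primitive elements lift from $R/J$ to $R$, which finishes (1).

By \eqref{eq:content}, an ideal of $A_R$ containing no primitive element lies in some $\fm A_R$; and $\cK_R/\fm\cK_R=\cK_{R/\fm}$ is a field. This gives the maximal ideals. If $R\to S$ is faithfully flat, then $\cK_S$ is flat over $\cK_R$, being a localization of $\cK_R\otimes_RS$, and $\cK_S/\fm\cK_S=\cK_{S/\fm S}\neq0$. This proves (2).

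The first equality in (3) is clear. For the second, we must check for each $i$ that inverting the $i$-fold twists $g^{(i)}$ of all primitive $g$ inverts every primitive $f$. This holds because $f^{q^i}=g^{(i)}$ for $g=(\mathrm{Frob}_q^i\otimes\mathrm{id})(f)$, and $c(g)=c(f)$.
\end{proof}

By (3), extension of scalars from $A_R[\tau]$ to $B[\tau]$ is, for left and for right modules, the exact functor of localization.

\subsection{Cores}
Every left $B[\tau]$-module $L$ sits in an exact sequence
\begin{equation}\label{eq:standard}
0\to B[\tau]\otimes_B\tau^*L\xrightarrow{\ \delta\ }B[\tau]\otimes_BL\to L\to0,\qquad\delta(u\otimes\tau^*m)=u\tau\otimes m-u\otimes\tau m .
\end{equation}
Indeed, $\delta$ is the inclusion $\bigoplus_{i\geq1}\tau^{i*}L\subset\bigoplus_{i\geq0}\tau^{i*}L$ plus a map lowering $i$. So if $L$ is finite projective over $B$, it is finitely presented and of projective dimension at most one over $B[\tau]$.

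Let $W=W_B$ be the bimodule $\Omega\otimes_AB[\tau]$. Since $A$ is central and $\Omega$ is invertible, $\Hom_{B[\tau]}(-,W)$ is a duality between finite projective left and right $B[\tau]$-modules.

\begin{Proposition}\label{prop:core}
Let $(Q,V)$ be a pair, and make $L=Q^*$ a left $B[\tau]$-module by means of $V^*:\tau^*L\to L$. Then
\[
\Ext^1_{B[\tau]}(L,W)=\Ind(Q),\qquad\Ext^1_{B[\tau]}(\Ind(Q),W)=L .
\]
The functor $\Ind$ is fully faithful. In particular, cores are unique up to unique isomorphism.
\end{Proposition}
\begin{proof}
The transpose of $\delta$ sends $f\in\Hom_B(L,W)$ to
\begin{equation}\label{eq:deltastar}
\delta^*f:\tau^*m\longmapsto\tau f(m)-f(\tau m).
\end{equation}
Under $\Hom_B(L,W)=Q\otimes_BB[\tau]$ this is the map $\partial$. It is injective, as one sees from the terms of lowest degree in $\tau$, because $V$ is injective. So \eqref{eq:standard} and \eqref{eq:partial} are mutually dual finite projective resolutions of $L$ and $\Ind(Q)$. This gives both formulas.

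Morphisms of pairs $Q\to Q'$ correspond by transposition to $B[\tau]$-linear maps $Q'^*\to Q^*$, that is, to homotopy classes of maps between the resolutions \eqref{eq:standard}. By duality these correspond to homotopy classes of maps between the resolutions \eqref{eq:partial}, that is, to maps $\Ind(Q)\to\Ind(Q')$.
\end{proof}

To fix signs, we let the class of $f\in\Hom_B(\tau^*L,W)$ in $\Ind(Q)$ correspond to the pushout of \eqref{eq:standard} along $f$.

\begin{Lemma}\label{lem:perfect}
Let $R$ be perfect. For every pair, $\tau^*Q\to\Ind(Q)$ is bijective. Conversely, a right $B[\tau]$-module $Y$ which is finite projective over $B$, and on which $\tau$ is injective, has a core.
\end{Lemma}
\begin{proof}
The map $x\mapsto\tau^*x$ is now bijective, and the leading term of $\partial(x\otimes\tau^i)$ is $\tau^*x\otimes\tau^{i+1}$. Hence every class in $\Ind(Q)$ has a unique representative in $\tau^*Q\otimes1$. Conversely, since $b\mapsto b^{(1)}$ is an automorphism of $B$, we may write $Y=\tau^*Q$. The map $V:x\mapsto(\tau^*x)\tau$ is linear and injective, and $\Ind(Q)\to Y$ is bijective by the first assertion.
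\end{proof}

\section{Anderson modules, motives and comotives}\label{sec:duality}
\subsection{Preliminaries}
By \cite[Proposition 3.2]{GM}, for every Anderson module we have
\begin{equation}\label{eq:points}
N=\Hom_{R[\tau]}(M,R[\tau]),\qquad E(R)=\Hom_{R[\tau]}(M,R),
\end{equation}
where $\tau$ acts on $R$ as the $q$th power. Accordingly we write $n(m)=m\circ n$.

\begin{Lemma}\label{lem:motive}
The module $M$ is flat over $R$, and $M(E_S)=S\otimes_RM$ for every $R$-algebra $S$. The map $\tau_M:\tau^*M\to M$ is injective, and its cokernel is a projective $R$-module of rank $d$ killed by a power of $t-\theta$. Finally, $M$ has a (possibly infinite) resolution by finite free $R[\tau]$-modules.
\end{Lemma}
\begin{proof}
If $E$ is split, then $M=R[\tau]^d$ and $\coker\tau_M$ is the dual of the Lie algebra, so everything is clear. In general let $R'$ be a faithfully flat $R$-algebra splitting $E$. Since $M$ commutes with flat base change \cite[Remark 3.3]{Har}, all assertions but the last can be checked after applying $R'\otimes_R-$. For the last, note that an $R[\tau]$-module $L$ is finitely generated as soon as $R'\otimes_RL$ is so over $R'[\tau]$. This applies to $M$ and inductively to its syzygies, which become finite projective over $R'[\tau]$.
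\end{proof}

\begin{Remark}
The virtual rank is finite; compare \cite[Theorem 7.1]{Ma2}. Indeed, it is invariant under field extension, so let $E=\Ga^d$ over a field $k$, with $\Phi_t$ of degree at most $s$ in $\tau$. Suppose that $m_1,\dots,m_e\in M$ have degree at most $c$ and are independent over $k[t]$. The $t^jm_i$ with $j<\ell$ are then $k$-independent of degree at most $c+s\ell$. So $e\ell\leq d(c+s\ell+1)$ for all $\ell$, whence $e\leq ds$.
\end{Remark}

\subsection{A duality without hypotheses}
Let $I$ be the ideal of the diagonal in $\Lambda=A\otimes A$; it is invertible. The residue along the diagonal gives an exact sequence of $\Lambda$-modules
\begin{equation}\label{eq:residue}
0\longrightarrow\Omega\otimes A\longrightarrow I^{-1}(\Omega\otimes A)\longrightarrow A\longrightarrow0,
\end{equation}
which splits over the second factor $A$. Choose $\gamma\in I^{-1}(\Omega\otimes A)$ of residue $1$. This means that $(a\otimes1-1\otimes a)\gamma$ restricts to $da$ on the diagonal for all $a\in A$. If $A=\F[t]$ we take $\gamma=dt/(t\otimes1-1\otimes t)$.

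Let $D$ be an $\F$-algebra and $L$ a left $A\otimes D$-module. Tensoring $0\to I\to\Lambda\to A\to0$ with $L$ over the second factor gives an exact sequence
\begin{equation}\label{eq:diagonal}
0\longrightarrow I\otimes_AL\longrightarrow A\otimes L\longrightarrow L\longrightarrow0
\end{equation}
of $A\otimes D$-modules, where $A$ acts through the first factor. As $I$ is a direct summand of a finite free $\Lambda$-module, this shows that $M$ is finitely presented over $A_R[\tau]$. A $D$-linear map $n:L\to X$ defines an $A\otimes D$-linear map
\[
\tilde n:I\otimes_AL\to\Omega\otimes X,\qquad\xi\otimes m\mapsto\sum_i\omega_i\otimes n(a_im),\quad\text{where }\xi\gamma=\sum_i\omega_i\otimes a_i .
\]

\begin{Proposition}\label{prop:ext}
Assume that $L$ has a resolution by finite free $D$-modules. Then the functors $\Ext^i_{A\otimes D}(L,-)$ commute with filtered colimits. For every left $D$-module $X$ and $i\geq0$ there is an $A$-linear isomorphism, natural in $L$ and $X$,
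\[
\Ext^i_D(L,X)\cong\Ext^{i+1}_{A\otimes D}(L,\Omega\otimes X).
\]
For $i=0$ it sends $n$ to the pushout of \eqref{eq:diagonal} along $\tilde n$.
\end{Proposition}
\begin{proof}
For an $A\otimes D$-module $Y$ put $H^i(Y)=\Ext^i_{A\otimes D}(A\otimes L,Y)=\Ext^i_D(L,Y)$. This is a $\Lambda$-module, the first factor acting through $Y$ and the second through $L$. We have $I\otimes_AL=I\otimes_\Lambda(A\otimes L)$ with $I$ invertible. Using an injective resolution of $Y$, we get
\[
\Ext^i_{A\otimes D}(I\otimes_AL,Y)=\Hom_\Lambda(I,H^i(Y))=I^{-1}\otimes_\Lambda H^i(Y).
\]
So \eqref{eq:diagonal} yields a long exact sequence
\[
\cdots\to H^i(Y)\xrightarrow{\ j\ }I^{-1}\otimes_\Lambda H^i(Y)\to\Ext^{i+1}_{A\otimes D}(L,Y)\to H^{i+1}(Y)\xrightarrow{\ j\ }\cdots
\]
where $j$ is induced by $\Lambda\subset I^{-1}$. The functors $H^i$ commute with filtered colimits by hypothesis, and the first claim follows from the five lemma.

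For $Y=\Omega\otimes X$, which is a direct sum of copies of $X$ over $D$, we get $H^i(Y)=\Omega\otimes\Ext^i_D(L,X)$. Thus $j$ is obtained from the first map of \eqref{eq:residue} by tensoring with $\Ext^i_D(L,X)$ over the second factor. It is therefore injective with cokernel $\Ext^i_D(L,X)$, for every $i$. This gives the isomorphism. For $i=0$, a lift of $n$ to $\Hom_\Lambda(I,H^0(Y))$ is $\gamma\otimes n=\tilde n$.
\end{proof}

\begin{Remark}
For $D=R[\tau]$, $L=M$, $X=R$ and $i=0$, this is the Barsotti--Weil formula $E(R)\cong\Ext^1_{A_R[\tau]}(M,\Omega\otimes R)$. When $E$ splits Zariski-locally, that formula is due to Gazda \cite[\S2.3]{Gaz}, after special cases in \cite{Tae,Mor,GM}. The use of arbitrary $R[\tau]$-modules $X$ as coefficients appears in \cite{CGL}. The proposition can be viewed as a case of the duality between Hochschild homology and cohomology of the smooth algebra $A$ \cite{VdB}.
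\end{Remark}

\begin{Theorem}\label{thm:duality}
For every Anderson module over every $A$-algebra there is a natural isomorphism of right $B[\tau]$-modules
\[
N_B\cong\Ext^1_{B[\tau]}(M_B,W).
\]
If $M$ is projective over $R[\tau]$, then also $M_B\cong\Ext^1_{B[\tau]}(N_B,W)$.
\end{Theorem}
\begin{proof}
For $B=A_R$, apply Proposition \ref{prop:ext} with $D=X=R[\tau]$ and $L=M$, using \eqref{eq:points} and Lemma \ref{lem:motive}. Naturality in $X$ gives linearity over $R[\tau]$. In general, $W_B=W_{A_R}\otimes_{A_R}B$ is a filtered colimit of copies of the left module $W_{A_R}$ along right multiplications. Therefore
\[
N\otimes_{A_R}B\cong\Ext^1_{A_R[\tau]}(M,W_B)=\Ext^1_{B[\tau]}(M_B,W_B),
\]
where the equality holds because extension of scalars to $B[\tau]$ is exact.

If $M$ is projective, then $N$ is finite projective over $R[\tau]$ and $M=\Hom_{R[\tau]}(N,R[\tau])$. The same argument then applies to $L=N$ over the opposite ring, since Lemma \ref{lem:rings}(3) is symmetric.
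\end{proof}

\section{Finiteness in families}\label{sec:families}
Fix $E$, the type of $B$, and $r\geq0$. We say that an $R$-algebra $S$ is \emph{good} if $M(E_S)_B=B_S\otimes_{B_R}M_B$ is finite projective of rank $r$ over $B_S$.

\begin{Lemma}\label{lem:good}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Goodness is preserved by base change and descends along faithfully flat maps.
\item If a filtered colimit $S=\varinjlim S_\lambda$ is good, then some $S_\lambda$ is good.
\item The set of primes $\fp$ with $k(\fp)$ good is open in the constructible topology of $\Spec R$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) follows from Lemma \ref{lem:rings}(2). In (2), the finite projective module $M(E_S)_B$ and its map $\tau_M$ descend to a $B_{S_\lambda}[\tau]$-module $L$ which is finite projective of rank $r$ over $B_{S_\lambda}$. Both $L$ and $M(E_{S_\lambda})_B$ are finitely presented over $B_{S_\lambda}[\tau]$. They become isomorphic over $B_S[\tau]=\varinjlim B_{S_\mu}[\tau]$, hence at some finite stage. For (3), apply (2) to $k(\fp)=\varinjlim(R/J)[1/f]$, where $J\subset\fp$ is finitely generated and $f\notin\fp$.
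\end{proof}

\subsection{A fibrewise criterion}
For a module already known to be finitely generated, the next statement is the usual flatness criterion; see \cite[\S8]{BH}. The point is to prove finite generation.

\begin{Theorem}\label{thm:fibres}
If $k(\fp)$ is good for every prime $\fp$ of $R$, then $R$ is good.
\end{Theorem}
\begin{proof}
\textbf{Step 1: reduction to noetherian rings.} By Lemma \ref{lem:good}(1) we may assume $E$ split. Then $E$ is defined over a finitely generated $A$-subalgebra $R_0$, and $R$ is the union of its finitely generated $R_0$-subalgebras $R_\lambda$. Let $U\subset\Spec R_0$ be the set of primes with good residue field. By Lemma \ref{lem:good}, it is open in the constructible topology and contains the image of $\Spec R$. This image is the intersection of the images of the $\Spec R_\lambda$, which are constructible. By compactness, some $\Spec R_\lambda$ maps into $U$. It suffices to treat $R_\lambda$, so we assume from now on that $R$, and hence $B$, is noetherian.

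\medskip
\textbf{Step 2: local structure.} Put $L=M_B$. Let $\fq$ be a maximal ideal of $B$, lying over $\fp\subset R$. Then $B_\fq/\fp B_\fq$ is a localization of $B_{k(\fp)}$; for $B=\cK_R$ this uses Lemma \ref{lem:rings}(2). So $L_\fq/\fp L_\fq$ is free of rank $r$. Lift a basis to a map $\varphi:B_\fq^r\to L_\fq$. Both sides are flat over $R_\fp$, so $\varphi$ is bijective modulo every power of $\fp$. By Krull's intersection theorem $\varphi$ is injective. If $L$ is finitely generated, $\varphi$ is also surjective by Nakayama's lemma. It thus suffices to prove that $L$ is finitely generated.

By noetherian induction we may assume that $R/J$ is good for all ideals $J\neq0$. If $R$ is not a domain, it has a finite filtration with quotients $R/\fp_i$, where $\fp_i\neq0$. Tensoring with $L$ shows that $L$ is finitely generated. So let $R$ be a domain with fraction field $k$. Then $B$ is a domain with fraction field $\cK_k$, and $L$ has rank $r$. Let $T$ be the $B$-torsion submodule of $L$. We claim that
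\begin{equation}\label{eq:split}
L_\fq=\varphi(B_\fq^r)\oplus T_\fq .
\end{equation}
Let $\widehat B$ be the $\fp$-adic completion of $B_\fq$. Inverting $\varphi$ modulo the powers of $\fp$ gives $\psi:L_\fq\to\widehat B^r$ such that $\psi\varphi$ is the inclusion. The cokernel of $\varphi$ is torsion, by comparison of ranks. On the other hand $\widehat B/B_\fq$ is flat, hence torsion-free, because $\widehat B$ is faithfully flat over $B_\fq$. So $\psi$ takes values in $B_\fq^r$ and is a retraction of $\varphi$. This proves \eqref{eq:split}.

\medskip
\textbf{Step 3: the case $B=A_R$.} Being $R$-flat, $L$ embeds in the projective $A_k$-module $k\otimes_RL$. So $T=0$, and each $L_\fq$ is finitely generated by \eqref{eq:split}. By Lemma \ref{lem:good}(2), $R[1/c]$ is good for some $c\neq0$, and $R/cR$ is good by induction. Choose a finitely generated submodule $L_0\subset L$ which generates both $L[1/c]$ and $L/cL$. Then $(L_0)_\fq=L_\fq$ for every $\fq$: this is clear if $c\notin\fq$, and follows from Nakayama's lemma if $c\in\fq$. Hence $L=L_0$.

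\medskip
\textbf{Step 4: the case $B=\cK_R$.} We no longer need the induction hypothesis. By Lemma \ref{lem:good}(1) and (2), we may assume that the noetherian domain $R$ is local. Then $B$ is local and $L/T\cong B^r$ by \eqref{eq:split}. We show that $T=0$.

The submodule $T$ is stable under $\tau$. Over $B[\tau]$, the module $L$ is finitely generated and $L/T$ is finitely presented by \eqref{eq:standard}. So $T$ has finitely many generators $x_1,\dots,x_e$ over $B[\tau]$. Since $t-\theta$ is a unit in $B$, the map $\tau^*L\to L$ is bijective. Then $\tau^*(L/T)\to L/T$ is a surjection of free modules of rank $r$, hence bijective. By the snake lemma $\tau^*T\to T$ is surjective. Iterating, we obtain
\begin{equation}\label{eq:tail}
T=\sum_{i\geq n}\sum_jB\,\tau^ix_j\qquad\text{for every }n\geq0 .
\end{equation}
As $L$ is $R$-flat, $T$ embeds in $k\otimes_RT$, where we now work. Since $A_k$ is finite over $k[t]$, some nonzero $f\in k[t]$ kills all the $x_j$. Nonzero elements of $\F[t]$ are units in $B$, so we may assume that no root of $f$ is algebraic over $\F$. For roots $\alpha,\beta$ of $f$, the equality $\alpha=\beta^{q^i}$ then holds for at most one $i$. Hence there is $n$ such that $f$ is coprime to $f^{(i)}$ for all $i\geq n$. But $f^{(i)}$ kills $\tau^ix_j$. By \eqref{eq:tail}, each $x_j$ is killed by a polynomial coprime to $f$, and so $x_j=0$.
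\end{proof}

\subsection{Necessity of the hypotheses}
\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(1)}]
By Theorem \ref{thm:fibres}, it suffices to show that each $M(E_{k(\fp)})_B$ is finite projective and that $r_E$ is locally constant. These conditions do not change when $E$ is replaced by its Frobenius pullback, whose motive is $\tau^*M$. So we may assume given a pairing $\langle\ ,\ \rangle$ on $M_B\times Y$ instead.

For $B=\cK_R$ the first condition is automatic. For $B=A_R$ and $k=k(\fp)$, the linear maps $M(E_k)\to\Omega\otimes k$ coming from $Y$ separate elements. So $M(E_k)$ is torsion-free and, being of finite rank, embeds in a finite power of $\Omega\otimes k$. It is therefore finite projective over the Dedekind ring $A_k$.

For the second condition we may extend the pairing to $B=\cK_R$. By Theorem \ref{thm:fibres} and Lemma \ref{lem:good}(2), it is enough to prove that $r_E$ is constant when $R$ is local. Then $B$ is local and $\Omega_B\cong B$. Let $J_s\subset R$ be the smallest ideal such that $J_sB$ contains all determinants $\det(\langle m_i,y_j\rangle)$ of size $s$. It exists by Lemma \ref{lem:rings}(1): take the sum of the contents of their numerators. By hypothesis, $\fp\supset J_s$ if and only if $r_E(\fp)<s$.

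Let $r$ be the value of $r_E$ at the closed point. Then $J_r=R$, so the zero locus $Z$ of $J_{r+1}$ is exactly $\{r_E=r\}$. By Lemma \ref{lem:good}(3), the complement of $Z$ is closed in the constructible topology, hence quasi-compact. So $Z$ is the zero locus of a finitely generated ideal $J\subset J_{r+1}$. By Theorem \ref{thm:fibres} over $R/J$, we have $M_B=L_0+JM_B$ for a submodule $L_0$ with $r$ generators. Substituting this equality into itself gives $M_B=L_0+J^2M_B$. All determinants of size $r+1$ therefore lie in $J^2B$, so $J\subset J_{r+1}\subset J^2$. Nakayama's lemma gives $J=0$, and $Z=\Spec R$.
\end{proof}

\section{The residue-in-$\tau$ pairing}\label{sec:pairing}
In this section we prove Theorem \ref{thm:main}. In both cases $M_B$ is finite projective of rank $r$: by definition in case (A), and by Theorem \ref{thm:fibres} in case (K).

\subsection{Construction over an arbitrary ring}
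Put $Q=M_B^*$ and $V=\tau_M^*:Q\to(\tau^*M_B)^*=\tau^*Q$. By Lemma \ref{lem:motive}, $V$ becomes bijective after inverting the nonzerodivisor $t-\theta$. Hence $(Q,V)$ is a pair. Theorem \ref{thm:duality} and Proposition \ref{prop:core} give an isomorphism, natural in $E$,
\begin{equation}\label{eq:iso}
N_B\cong\Ext^1_{B[\tau]}(M_B,W)=\Ind(Q).
\end{equation}
Thus $Q$ is the core of $N_B$, and evaluation $M_B\otimes_BQ\to\Omega_B$ is the required perfect pairing.

We make \eqref{eq:iso} explicit. Localizing \eqref{eq:diagonal} gives an exact sequence
\begin{equation}\label{eq:diagB}
0\longrightarrow B\otimes_{A_R}(I\otimes_AM)\longrightarrow B\otimes_RM\longrightarrow M_B\longrightarrow0 .
\end{equation}
For $n\in N$, the map $\tilde n$ extends to a $B[\tau]$-linear map from the left term to $W$. Choose a $B$-linear section $s:M_B\to B\otimes_RM$. It induces a morphism of extensions from \eqref{eq:standard} to \eqref{eq:diagB}, given on the left terms by $\tau^*m\mapsto\tau s(m)-s(\tau m)$. Therefore \eqref{eq:iso} sends $n$ to the class of
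\begin{equation}\label{eq:rho}
\rho(n)\in\Hom_B(\tau^*M_B,W),\qquad\rho(n)(\tau^*m)=\tilde n\bigl(\tau s(m)-s(\tau m)\bigr).
\end{equation}
(A similar cocycle for points of $E$, with $A=\F[t]$, appears in \cite[\S2.3]{Gaz}.) The pair $(Q,V)$ commutes with every base change by Lemma \ref{lem:motive}, and so does formula \eqref{eq:rho}. Hence so does $\Xi$. This proves Theorem \ref{thm:main}(1).

\subsection{Perfect rings}
Let $R$ be perfect. By Lemma \ref{lem:perfect} the map $\Xi$ is bijective, and we define the perfect pairing
\[
\Restau(\tau^*m\otimes n)=\Xi^{-1}(n)(\tau^*m).
\]
Put $\sigma=\tau^{-1}$, and let $B\ls\sigma$ be the ring of series $\sum_{i\leq i_0}b_i\tau^i$. Write $\cL=\Omega\otimes_AB\ls\sigma=W\oplus\cL_-$, where $\cL_-$ consists of the series of negative degree in $\tau$.

\begin{Proposition}\label{prop:green}
For $n\in N$ there is a unique $R[\tau]$-linear map $G_n:M\to\cL$ such that
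\begin{equation}\label{eq:green}
aG_n(m)-G_n(am)=\tilde n\bigl((a\otimes1-1\otimes a)\otimes m\bigr)\qquad(a\in A,\ m\in M).
\end{equation}
It satisfies $\Restau(\tau^*m\otimes n)=\coeff_0(\tau G_n(m))$.
\end{Proposition}
\begin{proof}
Consider the map $\delta^*:\Hom_B(M_B,\cL)\to\Hom_B(\tau^*M_B,\cL)$ given by \eqref{eq:deltastar}. Left multiplication by $\sigma$ identifies its target with its source, and turns it into $f\mapsto f-\sigma\circ f\circ\tau$. The values of any $f$ have bounded degree, since $M_B$ is finitely generated. So the series $\sum_{i\geq0}\sigma^i\circ f\circ\tau^i$ converges and provides an inverse. By \eqref{eq:standard},
\begin{equation}\label{eq:vanish}
\Hom_{B[\tau]}(M_B,\cL)=\Ext^1_{B[\tau]}(M_B,\cL)=0 .
\end{equation}
Hence $\tilde n$ extends uniquely to a $B[\tau]$-linear map $G:B\otimes_RM\to\cL$. The kernel in \eqref{eq:diagB} is generated by the elements $a\otimes m-1\otimes am$. This gives the first claim, with $G_n(m)=G(1\otimes m)$.

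Write $G\circ s=g_++g_-$, where $g_+$ and $g_-$ are $B$-linear with values in $W$ and $\cL_-$. By \eqref{eq:rho}, $\rho(n)=\delta^*g_++\delta^*g_-$. The first summand is zero in $\Ind(Q)$. The second takes values in $W$, so it equals its own $W$-component $\tau^*m\mapsto\coeff_0(\tau g_-(m))$. This is an element of $\tau^*Q$, and is therefore $\Xi^{-1}(n)$. Finally $g_-(m)\equiv G_n(m)$ modulo $W$, because $s(m)-1\otimes m$ lies in the domain of $\tilde n$; and $\coeff_0$ vanishes on $\tau W$.
\end{proof}

Suppose that $A=\F[t]$ and $E=\Ga^d$. The first map of \eqref{eq:diagB} is then right multiplication by $t-\Phi_t$ on row vectors in $B[\tau]^d$. By \eqref{eq:vanish} this matrix is invertible over $B\ls\sigma$, and $G_n(m)=m(t-\Phi_t)^{-1}n\,dt$. This proves \eqref{eq:resolvent}.

It remains to compare with \eqref{eq:GM}, whose definition we recall. In case (A), the action of $A$ on $M\ls\sigma=R\ls\sigma\otimes_{R[\tau]}M$ extends to a continuous action of the completion $K_\infty$ \cite[Proposition 4.6]{GM}. Extend $n$ linearly to $M\ls\sigma\to R\ls\sigma$, and extend $\res=\mathrm{Tr}_{\F_\infty/\F}\circ\mathrm{Res}_\infty$ by $R$-linearity. By \cite[Definition 5.2]{GM}, the value of \eqref{eq:GM} at $\tau^*m\otimes n$ is the unique $\omega\in\Omega\otimes R$ with
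\begin{equation}\label{eq:GMdef}
\res(g\omega)=\coeff_0(\tau\,n(gm))\qquad\text{for all }g\in K_\infty .
\end{equation}
Both sides are continuous in $g$ \cite[Proposition 5.1]{GM}.

\begin{Proposition}
In case \textup{(A)}, the form $\omega=\coeff_0(\tau G_n(m))$ satisfies \eqref{eq:GMdef}.
\end{Proposition}
\begin{proof}
By density of $K$ and $A$-linearity in $m$, we may take $g=1/a$ with $a\in A\setminus\F$. Write
\[
(a\otimes1-1\otimes a)\gamma=\sum_i\omega_i\otimes a_i,\qquad c=-\sum_i\res(\omega_i/a)\,a_i\in A .
\]
We claim that $c\equiv1\pmod a$. View $\gamma$ as a differential on the curve $C_K$, the second factor providing the constants. Away from $\infty$ its only pole is the diagonal point, with residue $1$. At $\infty$ it expands as $\sum_{j\geq0}\sum_ia^{-j-1}\omega_i\otimes a^ja_i$. The residue theorem gives
\[
-1=\sum_{j\geq0}\sum_i\res(\omega_i/a^{j+1})\,a^ja_i ,
\]
a finite sum in $A$ which is congruent to $-c$ modulo $a$. This proves the claim.

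Extend $G_n$ linearly to $M\ls\sigma$ and put $m'=a^{-1}m$. Equation \eqref{eq:green} persists, and gives
\[
G_n(m')-a^{-1}G_n(m)=\sum_i(\omega_i/a)\,n(a_im').
\]
Apply $\res$ to each coefficient. The coefficients of $G_n(m')$ lie in $\Omega\otimes R$, on which $\res$ vanishes by the residue theorem. Thus $\res(a^{-1}G_n(m))=n(cm')$. Since $(c-1)m'$ comes from $M$, this is congruent to $n(m')$ modulo $R[\tau]$. Multiplying by $\tau$ and taking $\coeff_0$ gives \eqref{eq:GMdef}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}(2).

\subsection{Reduced rings}
Let $R$ be reduced, and put $R'=R^\perf\supset R$ and $B'=B_{R'}\supset B$. The map $N\to N(E_{R'})$ is injective by \eqref{eq:points}. Every primitive element of $A_{R'}$ has a power which is a primitive element of $A_R$. Hence $B'=B\otimes_{A_R}A_{R'}$, and $N_B\to N(E_{R'})_B$ is injective too. By compatibility with base change,
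\begin{equation}\label{eq:eval}
\Restau(\tau^*m\otimes\Xi(\eta))=\eta(\tau^*m)\qquad(\eta\in\tau^*Q,\ m\in M).
\end{equation}
So $\Xi$ is injective and lands in $N^\circ$. Conversely, if $n\in N^\circ$, then $\eta=\Restau(-\otimes n)$ belongs to $\tau^*Q$. The elements $n$ and $\Xi(\eta)$ agree over $R'$, where the pairing is perfect, hence they are equal. This proves Theorem \ref{thm:main}(3).\qed

\section{Applications}\label{sec:applications}
\subsection{Abelian equals coabelian}
\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Theorem \ref{thm:fibres} gives (b)$\Rightarrow$(a). Theorem \ref{thm:main}(1) applied to $E_S$ gives (a)$\Rightarrow$(c), and Lemma \ref{lem:perfect} gives (c)$\Rightarrow$(d).

Assume (d). Perfection preserves faithful flatness \cite[Lemma 2.4]{GM}, so $E$ splits over a perfect faithfully flat $R^\perf$-algebra $S$. The comotive commutes with flat base change between perfect rings \cite[Corollary 3.7]{GM}. Thus $N(E_S)_B$ is finite projective of rank $r$. The action of $\tau$ is injective on $N(E_S)=S[\tau]^d$, and so on its localization, since twisting permutes the primitive elements. By Lemma \ref{lem:perfect}, $N(E_S)_B$ has a core $Q$, of rank $r$. Theorem \ref{thm:duality} and Proposition \ref{prop:core} give $M(E_S)_B\cong Q^*$. As $\Spec S\to\Spec R$ is surjective, (b) follows from Lemma \ref{lem:good}(1).
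\end{proof}

\begin{Remark}
If $M$ is projective over $R[\tau]$, Theorem \ref{thm:duality} shows that it suffices to take $S=R$ in (c). This is not so in general. Rosenlicht's form of $\Ga$ \cite[Remark 3.1]{GM}, with $A=\F[t]$ and $\Phi_t=\theta=0$, has $N=0$ and is not abelian.
\end{Remark}

\subsection{The comotive over an imperfect ring}
\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(2)}]
The two ``if'' statements are part of Theorem \ref{thm:main}. We identify $N$ with $\Ind(Q)$, which is generated as a group by the $\Xi(\eta)\tau^i$. As $d>0$, the rank of $Q$ is positive and $V$ is not bijective. Hence $N\neq0$, because it surjects onto $\coker V$.

Suppose that $R$ is not reduced, and choose $\varepsilon\neq0$ with $\varepsilon^q=0$. Then $\tau\varepsilon=0$, so $\varepsilon$ kills $N\tau$. Some power $h$ of $t-\theta$ kills $\coker V$, and the relation $\Xi(Vx)=\Xi(\tau^*x)\tau$ shows that $\Xi(\eta)h\in N\tau$. Thus the nonzero element $h\varepsilon\in A_R$ kills $N$. Projective modules of positive constant rank are faithful. So $N$ contains no copy of $(\tau^*M)^*$, and $E$ is not coabelian.

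Suppose that $R$ is reduced but not perfect. The map $x\mapsto\tau^*x$ is injective on $Q$, as it is on free modules. It is not surjective, because it is not surjective on $A_R$, which is a direct summand of a power of $Q$. Choose $\eta\in\tau^*Q$ outside its image. Let $N_b\subset N$ be the $A_R$-submodule of classes represented in degree at most $b$. The leading coefficient of a nonzero element in the image of $\partial$ has the form $\tau^*x$. Hence $\Xi(\eta)\tau^{b+1}\notin N_b$ for all $b$, and $N=\bigcup_bN_b$ is not finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(3)}]
Over $k^\perf$, the relation $\Xi(\tau^*x)\tau=\Xi(Vx)$ reads $\Restau(\tau^*m\otimes n\tau)^{(1)}=\Restau(\tau^*(\tau m)\otimes n)$. With \eqref{eq:eval} this gives
\[
\Restau\bigl(\tau^*m\otimes\Xi(\eta)\tau^{b+1}\bigr)^{(b+1)}=\eta\bigl(\tau^*(\tau^{b+1}m)\bigr).
\]
Take $m\neq0$. Then $\tau^*(\tau^{b+1}m)\neq0$, so the right side is nonzero for some $\eta$. After scaling $\eta$, one of its coordinates in an $\F$-basis of $\Omega$ lies in $k\setminus k^q$. The corresponding value of $\Restau$ is not in $\Omega\otimes k^{1/q^b}$.
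\end{proof}

\begin{Remark}
For $E$ abelian and coabelian over a field $k$, let $b(E)$ be the least exponent such that the pairing takes values in $\Omega\otimes k^{1/q^b}$. Conjecture 6.2 of \cite{GM} predicts $|b(E)w|<1$ for every weight $w$ of $E$. By Theorem \ref{thm:sharp}(2), these hypotheses force $k$ to be perfect unless $E=0$, so that no roots are needed. If the coabelian hypothesis is dropped, then over an imperfect field no finite exponent exists, by Theorem \ref{thm:sharp}(3). If one only asks for a bound on well-chosen generators of the comotive, Theorem \ref{thm:main}(3) gives the optimal exponent $0$, whatever the weights.
\end{Remark}

\subsection{Splitting abelian modules}
The motive of an Anderson module need not be projective over $R[\tau]$ \cite[Remark 3.5]{GM}. Caruso, Gazda and Lucas \cite[\S1]{CGL} note that, over a Dedekind ring finite over $A$, they know of no Anderson module that fails to split Zariski-locally. For abelian modules neither defect occurs.

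\begin{Corollary}
Let $E$ be abelian over any $A$-algebra $R$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The modules $M$ and $N$ are finite projective over $R[\tau]$. We have $N(E_S)=N\otimes_{R[\tau]}S[\tau]$ for every $R$-algebra $S$, and $0\to N\xrightarrow{1-\tau}N\to E(R)\to0$ is exact.
\item If $R$ is a field, then $E$ is split. If $R$ is a Dedekind ring, then $E$ splits Zariski-locally.
\end{enumerate}
\end{Corollary}
\begin{proof}
For every $X$, Proposition \ref{prop:ext} and \eqref{eq:standard} give
\[
\Ext^1_{R[\tau]}(M,X)\cong\Ext^2_{A_R[\tau]}(M,\Omega\otimes X)=0 .
\]
So $M$ is finite projective. The rest of (1) follows from \eqref{eq:points} and the exact sequence of left modules $0\to R[\tau]\xrightarrow{\cdot(1-\tau)}R[\tau]\to R\to0$.

By \eqref{eq:points} for all $R$-algebras, $E$ is split as soon as $M$ is free over $R[\tau]$. For a field $k$, the ring $k[\tau]$ is left Euclidean, so its finite projective left modules are free. For a Dedekind ring, finite presentation reduces us to a discrete valuation ring $R$, with uniformizer $\pi$ and residue field $k$.

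Choose $m_1,\dots,m_d\in M$ forming a basis of $M[1/\pi]$ over $R[1/\pi][\tau]$, such that their $R$-span in $\coker\tau_M$ has minimal colength. Suppose that their images in $M/\pi M\cong k[\tau]^d$ are dependent. By the Euclidean algorithm, elementary row operations make one of these images zero. Such operations lift to $\mathrm{GL}_d(R[\tau])$ and preserve the colength. We may then divide some $m_i$ by $\pi$, contradicting minimality. So the map $R[\tau]^d\to M$ given by the $m_i$ is injective modulo $\pi$. As $M$ is $R$-flat, its cokernel is torsion-free over $R$. The cokernel is also torsion, hence zero.
\end{proof}

\section{Computations}\label{sec:computations}
In this section $A=\F[t]$, so that $A_R=R[t]$ and $\Omega=A\,dt$.

\subsection{Drinfeld modules}
Let $R$ be arbitrary, $E=\Ga$ and $\Phi_t=\theta+g_1\tau+\dots+g_r\tau^r$ with $g_r\in R^\times$. The motive has the basis $e_j=\tau^j$, $0\leq j<r$. Define $x_i\in Q$ by $x_i(e_j)=\delta_{ij}dt$, and put $\eta_i=\tau^*x_i$. We claim that
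\[
\Xi(\eta_i)=-\bigl(g_{i+1}+g_{i+2}\tau+\dots+g_r\tau^{r-1-i}\bigr)\qquad(0\leq i<r).
\]
Take $s(e_j)=1\otimes e_j$ in \eqref{eq:rho}. The element $\tau s(e_j)-s(\tau e_j)$ is zero for $j<r-1$, and equals $-g_r^{-1}(t\otimes e_0-1\otimes te_0)$ for $j=r-1$. Hence $\rho(n)=-\eta_{r-1}\otimes g_r^{-1}n$, which gives $\Xi(\eta_{r-1})=-g_r$. For $1\leq i<r$ we have $Vx_i=\eta_{i-1}-\eta_{r-1}g_i/g_r$. Thus $\Xi(\eta_{i-1})=\Xi(\eta_i)\tau-g_i$, and the claim follows.

No $q$th roots occur here, in contrast with the values of the pairing on the monomials $\tau^j\in N$ computed in \cite[\S7.1]{GM}. For $R=\mathbb C_\infty$, compare \cite[Example 2.5.16]{HJ}.

\subsection{A non-abelian family}
Let $R$ be perfect and let $u,v\in R$ generate the unit ideal. Take $E=\Ga^2$ with
\[
\Phi_t=\begin{pmatrix}\theta&1\\u\tau&\theta+v\tau\end{pmatrix},\qquad\text{and put }g=u+v(t-\theta^q).
\]
The coordinates $\kappa_1,\kappa_2\in M$ satisfy $\kappa_2=(t-\theta)\kappa_1$, and $M$ is generated over $R[t][\tau]$ by $\kappa_1$ with the single relation $g\tau\kappa_1=(t-\theta)^2\kappa_1$. As $g$ is primitive, the virtual rank is constant equal to $1$.

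Let $\check\kappa_2\in N$ be the inclusion of the second coordinate. The upper right entry $x$ of $(t-\Phi_t)^{-1}$ satisfies $((t-\theta)^2-g\tau)x=1$, so its leading term is $-\sigma g^{-1}$. By \eqref{eq:resolvent},
\[
\Restau(\tau^*\kappa_1\otimes\check\kappa_2)=-\frac{dt}{u+v(t-\theta^q)} .
\]
For $(u,v)=(1,0)$ we recover the value $-dt$ found in \cite[\S7.2]{GM} for the tensor square of the Carlitz module. On a fibre where $v\neq0$ the pairing has a pole, so that fibre is not abelian.

\end{document}
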